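\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
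\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Explicit theta lifts of supercuspidal representations over dyadic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the theta correspondence for the equal rank pairs $(\SO_{2n+1},\Mp_{2n})$ and $(\Or_{2n},\Sp_{2n})$ over a $p$-adic field, allowing $p=2$.
We give inducing data for the theta lifts of a class of supercuspidal representations of arbitrary positive depth.
For $\SO_{2n+1}$, this class includes every representation containing a stable functional in the sense of Reeder--Yu.
In particular, we construct the simple supercuspidal representations of $\Mp_{2n}$ over a dyadic field which correspond to those of the split group $\SO_{2n+1}$.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a finite extension of $\Q_{p}$.
Let $W$ be a symplectic space over $F$ of dimension $2n>0$, and $V$ a quadratic space of dimension $2n$ or $2n+1$.
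We put
\[
G:=\begin{cases}\Or(V)&\text{if $\dim V=2n$,}\\ \SO(V)&\text{if $\dim V=2n+1$,}\end{cases}
\]
and write $\Mp(W)$ for the metaplectic double cover of $\Sp(W)$.
The Weil representation $\omega$ of $G\times\Mp(W)$ attaches to each irreducible smooth representation $\sigma$ of $G$ its \textit{theta lift}
\[
\Theta(\sigma):=(\omega\otimes\sigma^{\vee})_{G},
\]
which is a representation of $\Mp(W)$.
It factors through $\Sp(W)$ if $\dim V$ is even and is genuine if $\dim V$ is odd.
In the latter case, Gan--Savin \cite{GS12} used this lifting to define the local Langlands correspondence for $\Mp(W)$.
By the work of Gan--Takeda \cite{GT16} on Howe duality, this theory is available for every $p$.

The definition of $\Theta(\sigma)$ does not tell us how to construct it.
When $\sigma$ is a supercuspidal representation given by compact induction, one would like to obtain inducing data for $\Theta(\sigma)$ from those for $\sigma$.
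This was done by Pan \cite{Pan02} in depth zero for odd $p$.
Under stronger assumptions on $p$, it was done by Loke--Ma--Savin \cite{LMS16} for epipelagic representations and by Loke--Ma \cite{LM18} for tame supercuspidal representations.
These works rest on the generalized lattice model of Waldspurger \cite{Wal90}, which requires $p\neq2$.

Our concern is the case where $p=2$.
Here the metaplectic cover is wild, and it does not split over the pro-$p$ Iwahori subgroup.
Thus the usual inducing data for $\Sp(W)$ do not even suggest a candidate for the answer.
Lattice models for $p=2$ were introduced by Takeda \cite{Tak14}.
The types of minimal depth and their Hecke algebras were studied by Wood \cite{Woo14}, Savin--Wood \cite{SW15} and Takeda--Wood \cite{TW18}; see \cite{KT25} for other wild double covers.
To our knowledge, however, the lifts of supercuspidal representations of positive depth have not been described in general rank, even for the simple supercuspidal representations of Gross--Reeder \cite{GR10}.

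Let $x$ be a point of the Bruhat--Tits building of $G$, with stabilizer $G_{x}$.
We single out certain surjective linear maps $w\colon V\to W$, which we call \textit{admissible} (Definition \ref{defn:adm}).
To such a map we attach, by explicit formulas,
\begin{itemize}
\item
open subgroups $J_{w}\subset K\subset G_{x}$ and a character $\chi_{w}$ of $J_{w}$,
\item
a compact open subgroup $\tilde{K}'$ of $\Mp(W)$, and
\item
a finite-dimensional subspace $U_{w}$ of $\omega$.
\end{itemize}
We prove the following for every $p$.

\begin{thm}[Theorem \ref{thm:main} and Corollary \ref{cor:stable}]\label{thm:intro}
Let $\Sigma$ be a representation of $G_{x}$ such that $\sigma=\cInd_{G_{x}}^{G}\Sigma$ is irreducible.
If $\Sigma$ contains $\chi_{w}$ for an admissible map $w$, then $\Theta(\sigma)$ is nonzero, irreducible and supercuspidal, and
\[
\Theta(\sigma)\cong\cInd_{\tilde{K}'}^{\Mp(W)}\Hom_{K}(\Sigma,U_{w}).
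\]
When $\dim V$ is odd, this applies to every irreducible representation of $\SO(V)$ which contains a stable functional of positive depth, and in particular to all epipelagic representations of Reeder--Yu \cite{RY14}.
\end{thm}

For simple supercuspidal representations, the answer can be written without reference to $V$.
The split group $\SO_{2n+1}(F)$ has simple supercuspidal representations $\sigma_{a,\zeta}$, indexed by a nonzero element $a$ of the residue field and a sign $\zeta$.

\begin{thm}[Theorem \ref{thm:simple}]\label{thm:intro-simple}
Suppose that $p=2$, and let $\tilde{I}'$ be the inverse image in $\Mp(W)$ of a pro-$2$ Iwahori subgroup $I'$ of $\Sp(W)$.
Then
\[
\Theta(\sigma_{a,\zeta})\cong\cInd_{\tilde{I}'}^{\Mp(W)}(\chi'_{a}\otimes\tau^{\zeta}).
\]
Here $\chi'_{a}$ is an explicit character of $I'$, and $\tau^{\zeta}$ is an explicit subspace of dimension $2^{n[F:\Q_{2}]-1}$ of the Weil representation of $\Mp(W)$.
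\end{thm}

The character $\chi'_{a}$ is not affine generic, since it is trivial on one of the $n+1$ simple affine root subgroups.
That root is accounted for by $\tau^{\zeta}$.

Let us describe the proof.
As in \cite{LMS16,LM18}, we start from a space of vectors fixed by a lattice in $V\otimes W$, and translate it by the element $w\in\Hom(V,W)\cong V\otimes W$ of the Heisenberg group.
When $p=2$, a lattice does not define a subgroup of the Heisenberg group in the usual way.
We therefore ask only for invariance under the pure tensors in the lattice.
This gives a permutation representation $U_{0}$ of $G_{x}$, similar to the minimal types of \cite{SW15,TW18}, and $U_{w}$ is its translate.

We then establish two properties of $U_{w}$.
First, its distinct translates under $G_{x}\times\Mp(W)$ are mutually orthogonal.
This embeds the right-hand side of Theorem \ref{thm:intro} in $\Theta(\sigma)$.
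Second, the character of $K$ on $U_{w}$ vanishes outside $J_{w}$.
This shows that the right-hand side is nonzero.
To prove the second property, we compare commutators on $U_{w}$ with those on $U_{0}$, where no trace vanishes.
The signs which are peculiar to $p=2$ cancel in this comparison, so we never have to compute them.
Finally, $\Theta(\sigma)$ is zero or irreducible by a theorem of Kudla, and so the embedding is an isomorphism.

We add some comments on the scope of these results.
\begin{rem}
\begin{enumerate}
\item
We make no assumption on the ramification of $F$, on the discriminant of $V$, or on the splitting field of a torus.
\item
Theorem \ref{thm:intro} does not cover all supercuspidal representations.
For example, we do not treat those of depth zero.
\item
Theorems \ref{thm:intro} and \ref{thm:intro-simple} are independent of the endoscopic classification.
It enters only in Corollary \ref{cor:parameter}, where we record the $L$-parameters.
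\end{enumerate}
\end{rem}

The paper has three further sections.
Section \ref{sec:orth} describes filtration subgroups and supercuspidal representations of $G$ in terms of norms.
Section \ref{sec:Weil} introduces $U_{w}$ and proves the two properties above.
Section \ref{sec:theta} deduces the theorems.

\medbreak
\noindent
\textbf{Notations.}\quad
We write $\mcO$, $\mfp=\varpi\mcO$ and $k$ for the integer ring, the maximal ideal and the residue field of $F$, and normalize the valuation by $\val(\varpi)=1$.
Elements of $k^{\times}$ are identified with their Teichm\"uller lifts.
We fix a character $\psi$ of $F$ which is trivial on $\mfp$ but not on $\mcO$.
The quadratic form of $V$ is $Q$, and $B(v,v'):=Q(v+v')-Q(v)-Q(v')$.
The symplectic form of $W$ is $\lan-,-\ran$.
All representations are smooth and complex.

Norms are written additively.
Thus a \textit{norm} on a finite-dimensional $F$-vector space is a function of the form $x(\sum c_{j}b_{j})=\min_{j}(\val(c_{j})+x_{j})$ for a basis $(b_{j})$ and real numbers $x_{j}$.
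Such a basis is said to \textit{split} $x$.
Any two norms are split by a common basis, and any norm is split by a basis adapted to a given subspace (see \cite[Section 1]{BT84}).
For a norm $x$ on $V$, we put $V_{t}:=\{v\mid x(v)\geq t\}$ and $V_{t+}:=\{v\mid x(v)>t\}$.
The subscript $t+$ has the same meaning for other filtrations.
The \textit{dual norm} is
\[
x^{\#}(z):=\min_{v\neq0}\bigl(\val B(z,v)-x(v)\bigr),
\]
and its lattices are denoted by $V^{\#}_{t}$.
If $(b_{j})$ splits $x$, then the dual basis $(b_{j}^{\ast})$ splits $x^{\#}$, and $x^{\#}(b_{j}^{\ast})=-x_{j}$.
Dual norms on $W$ are defined in the same way.

\section{Supercuspidal representations of orthogonal groups}\label{sec:orth}

\subsection{Filtration subgroups}
Consider a Witt decomposition $V=V_{\mathrm{an}}\perp\bigoplus_{i=1}^{m}(Fe_{i}\oplus Fe_{-i})$, where $V_{\mathrm{an}}$ is anisotropic and the $(e_{i},e_{-i})$ are mutually orthogonal hyperbolic pairs.
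Real numbers $x_{i}=-x_{-i}$ define a norm
\[
x\Bigl(v_{\mathrm{an}}+\sum c_{i}e_{i}\Bigr)
=\min\Bigl\{\tfrac{1}{2}\val Q(v_{\mathrm{an}}),\ \min_{i}(\val(c_{i})+x_{i})\Bigr\}.
\]
Let $\mcB$ be the set of all norms obtained in this way.
By \cite[Section 2]{BT87}, $\mcB$ is the (extended) building of $\SO(V)$, and any two of its points come from a common Witt decomposition.
Every $x\in\mcB$ satisfies
\[
\val Q(v)\geq2x(v),\qquad \val B(v,v')\geq x(v)+x(v').
\]
In particular $x\leq x^{\#}$.
Equality fails when $p=2$ and $\dim V$ is odd.

We fix $x\in\mcB$.
Its stabilizer $G_{x}$ in $G$ is compact and open.
For $E\in\End(V)$, we put
\[
\ord(E):=\min_{z\neq0}\bigl(x(Ez)-x^{\#}(z)\bigr).
\]
As $x\leq x^{\#}$, we have $\ord(EE')\geq\ord(E)+\ord(E')$.
If $(b_{j})$ splits $x$ and $E=\sum c_{ij}B(b_{i},-)b_{j}$, then $\ord(E)=\min(\val(c_{ij})+x_{i}+x_{j})$.
For $t>0$, the set
\[
J_{t}:=\{g\in\Or(V)\mid\ord(g-1)\geq t\}
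\]
is an open normal subgroup of the stabilizer of $x$ in $\Or(V)$.
We let $J_{0+}$ be the union of these groups.
We embed $\Lambda:=\wedge^{2}V$ in $\End(V)$ by
\[
(v\wedge v')(z):=B(v,z)v'-B(v',z)v,
\]
and put $\Lambda_{t}:=\{X\in\Lambda\mid\ord(X)\geq t\}$.

\begin{lem}\label{lem:filtration}
For $t>0$, the map $g\mapsto g-1$ induces an isomorphism $J_{t}/J_{2t}\cong\Lambda_{t}/\Lambda_{2t}$.
Moreover, $J_{t}\subset\SO(V)$.
\end{lem}

\begin{proof}
Modulo endomorphisms of order at least $2t$, the map is a homomorphism with kernel $J_{2t}$.
Write $E=g-1=\sum c_{ij}B(b_{i},-)b_{j}$.
Since $g$ is an isometry, we have
\[
c_{ii}=-Q(Eb_{i}^{\ast}),\qquad c_{ij}+c_{ji}=-B(Eb_{i}^{\ast},Eb_{j}^{\ast}).
\]
As $x(Eb_{i}^{\ast})\geq t-x_{i}$, it follows that $E-\sum_{i<j}c_{ij}b_{i}\wedge b_{j}$ has order at least $2t$.

Conversely, suppose that $x(v)+x(v')\geq t$.
Put $\beta:=B(v,v')$ and $\nu:=1+\beta+Q(v)Q(v')$, so that $\val(\nu-1)\geq t$.
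We define $g_{v,v'}(z):=z+cv+c'v'$, where
\[
c=-\frac{B(v',z)+Q(v')B(v,z)}{\nu},\qquad
c'=\frac{(1+\beta)B(v,z)-Q(v)B(v',z)}{\nu}.
\]
These numbers satisfy
\[
B(v,z)+cQ(v)-c'=0,\qquad B(v',z)+c'Q(v')+c(1+\beta)=0.
\]
Adding $c$ times the first relation to $c'$ times the second, we get $Q(g_{v,v'}(z))=Q(z)$.
The formulas also show that $g_{v,v'}-1-v\wedge v'$ has order at least $2t$.
This proves the surjectivity.

The function $\lambda\mapsto\det g_{\lambda v,v'}$ on $\mcO$ is rational with values in $\{\pm1\}$, so it is identically $1$.
By successive approximation, every element of $J_{t}$ is a limit of products of elements $g_{v,v'}$.
Hence $J_{t}\subset\SO(V)$.
\end{proof}

For an alternating form $\alpha$ on $V$, which we also view as a linear form on $\Lambda$, we put
\[
d_{\alpha}(x):=\max_{v,v'\neq0}\bigl(x(v)+x(v')-\val\alpha(v,v')\bigr).
\]
It is enough to let $v$ and $v'$ run over a splitting basis.
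Let $r=2s>0$.
By Lemma \ref{lem:filtration}, the group $J_{s+}/J_{r+}\cong\Lambda_{s+}/\Lambda_{r+}$ is abelian, and its characters are the
\[
\chi_{\alpha}:=\psi\circ\alpha\qquad(d_{\alpha}(x)\leq r).
\]
The restriction of $\chi_{\alpha}$ to $J_{r}$ is trivial if and only if $d_{\alpha}(x)<r$.

The next lemma shows that membership in $J_{s+}$ can be tested on a hyperplane.

\begin{lem}\label{lem:hyperplane}
Suppose that $\dim V$ is odd.
Let $v\neq0$ satisfy $\val Q(v)=2x(v)$, and put $H:=v^{\perp}$.
Let $s\geq0$ and $g\in G_{x}$.
If $x((g-1)z')>x^{\#}(z')+s$ for all nonzero $z'\in H$, then $g\in J_{s+}$.
\end{lem}

\begin{proof}
Put $t:=x(v)$.
We complete $v$ to a splitting basis and let $z$ be the corresponding vector of the dual basis.
Then $B(z,v)=1$, $x^{\#}(z)=-t$, and the other dual basis vectors span $H$.
So we have to show that $\delta:=(g-1)z$ satisfies $x(\delta)>s-t$.

For nonzero $z'\in H$, the element $B(\delta,gz')=-B(z,(g-1)z')$ has valuation greater than $x^{\#}(gz')+s-t$.
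The norm $x^{\#}$ on $gH$ is dual to the quotient norm of $x$ on $V/Fgv$.
Therefore we can write
\[
\delta=\delta_{1}+\gamma Q(v)^{-1}gv,\qquad x(\delta_{1})>s-t,\quad\gamma\in F.
\]
The equality $Q(gz-\delta)=Q(gz)$ says that $Q(\delta)=B(\delta,gz)$, that is,
\[
\gamma^{2}-\gamma=-\gamma B(\delta_{1},gv)+Q(v)B(\delta_{1},gz)-Q(v)Q(\delta_{1}).
\]
Each of $B(\delta_{1},gv)$, $Q(v)B(\delta_{1},gz)$ and $Q(v)Q(\delta_{1})$ has valuation greater than $s$.
Hence $\gamma\in\mcO$, and either $\val(\gamma)>s$ or $\val(\gamma-1)>s$.

In the first case, $x(\delta)>s-t$ as desired.
In the second case, let $\varepsilon$ be the reflection in $v$.
Then $g\varepsilon$ agrees with $g$ on $H$, and $(g\varepsilon-1)z=\delta_{1}+(\gamma-1)Q(v)^{-1}gv$.
Thus $g\varepsilon\in J_{s+}$.
Since $\det(g\varepsilon)=-1$, this contradicts Lemma \ref{lem:filtration}.
\end{proof}

\subsection{Stable functionals}
The graded space $\gr V:=\bigoplus_{t\in\R}V_{t}/V_{t+}$ is free of rank $\dim V$ over $\gr F=k[\varpi^{\pm1}]$.
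An alternating form $\alpha$ with $d_{\alpha}(x)=r$ induces an alternating form $\bar{\alpha}$ of degree $-r$ on $\gr V$.
Giving $\bar{\alpha}$ is the same as giving $\chi_{\alpha}|_{J_{r}}$.

\begin{defn}
Suppose that $d_{\alpha}(x)=r>0$.
\begin{enumerate}
\item
We call $\alpha$ \textit{regular} at $x$ if the radical of $\bar{\alpha}$ is zero or is generated by the class of a single vector $v$ with $\val Q(v)=2x(v)$.
\item
We call $\alpha$ \textit{isolated} at $x$ if $d_{\alpha}(x')>r$ for all $x'\in\mcB\smallsetminus\{x\}$.
\end{enumerate}
\end{defn}

The following is a version of the argument of \cite[Section 2]{RY14}.
The fact that only cocharacters defined over $k$ are relevant is also exploited in \cite{Fam26}.

\begin{prop}\label{prop:RY}
Suppose that $\alpha$ is isolated at $x$.
Then any irreducible representation $\sigma$ of $G$ containing $\chi_{\alpha}|_{J_{r}}$ is isomorphic to $\cInd_{G_{x}}^{G}\Sigma$ for an irreducible representation $\Sigma$ of $G_{x}$ containing $\chi_{\alpha}|_{J_{r}}$.
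\end{prop}

\begin{proof}
Let $g\in G$ intertwine $\chi_{\alpha}|_{J_{r}}$.
We put $x':=gx$ and $\alpha':=g\alpha$, and suppose that $x'\neq x$.
A common Witt decomposition gives a basis $(b_{j})$ which splits every norm on the segment $[x,x']\subset\mcB$.
Write $x_{j}$, $x'_{j}$, $\alpha_{ij}$ and $\alpha'_{ij}$ for the values on this basis.
Since $d_{\alpha}>r$ at the points of the segment close to $x$, there is a pair $(i,j)$ with
\[
\val(\alpha_{ij})=x_{i}+x_{j}-r,\qquad x'_{i}+x'_{j}>x_{i}+x_{j}.
\]
For $c\in\alpha_{ij}^{-1}\mcO$, the element $g_{cb_{i},b_{j}}$ then lies in $J_{r}\cap gJ_{r+}g^{-1}$.
The intertwining property forces $\psi(c\alpha_{ij})=1$ for all such $c$, which is absurd.
Hence $g\in G_{x}$.

Now let $\Sigma\subset\sigma$ be an irreducible $G_{x}$-subrepresentation containing $\chi_{\alpha}|_{J_{r}}$.
Its restriction to $J_{r}$ is a sum of $G_{x}$-conjugates of this character, so only elements of $G_{x}$ intertwine $\Sigma$.
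Thus $\cInd_{G_{x}}^{G}\Sigma$ is irreducible (see \cite[11.4]{BH06}), and it maps onto $\sigma$.
\end{proof}

Following \cite{RY14}, we call a functional on the Moy--Prasad quotient $G_{x,r}/G_{x,r+}$ \textit{stable} if, over $\bar{k}$, it has closed orbit and finite stabilizer under the reductive quotient at $x$.

\begin{lem}\label{lem:stable}
Suppose that $\dim V$ is odd.
Then $J_{t}=G_{x,t}$ for all $t>0$.
If $\bar{\alpha}$ is a stable functional of depth $r>0$, then $\alpha$ is isolated and regular at $x$.
\end{lem}

\begin{proof}
If $V$ is split, write $V_{\mathrm{an}}=Fe_{0}$.
The elements $g_{ce_{i},e_{j}}$ with $i\neq0$, $i\neq j$ and $x(ce_{i})+x(e_{j})\geq t$ are the usual root and torus generators of $G_{x,t}$.
They topologically generate $J_{t}$ by Lemma \ref{lem:filtration}.
In general, $V$ splits over an unramified extension, and both filtrations are compatible with unramified descent.

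By the Hilbert--Mumford criterion, a stable $\bar{\alpha}$ has weights of both signs for every nontrivial cocharacter of the reductive quotient.
The same then holds for nonzero real cocharacters of a split torus, as the weights are rational.
In an apartment through $x$, the derivative of $d_{\alpha}$ at $x$ in a given direction is the maximum of these weights, up to the choice of a sign convention.
Since $d_{\alpha}$ is convex on the apartment, $\alpha$ is isolated.

The reductive quotient is the product of the special orthogonal groups of $V_{t}/V_{t+}$ for $t=0,\frac{1}{2}$ and the general linear groups of $V_{t}/V_{t+}$ for $0<t<\frac{1}{2}$.
Suppose that, over $\bar{k}$, the radical of $\bar{\alpha}$ contains a nonzero homogeneous vector on which the reduction of $Q$ vanishes.
Complete it to a hyperbolic pair, and consider the cocharacter which has weights $\pm1$ on this pair and is trivial on its orthogonal complement.
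The weights of $\bar{\alpha}$ for this cocharacter do not take both signs, a contradiction.
Hence the radical has at most one dimension in each of the degrees $0$ and $\frac{1}{2}$ modulo $\Z$, and none in the other degrees.
Its rank is odd, so it is $1$, and $\alpha$ is regular.
\end{proof}

\section{Finite-dimensional subspaces of the Weil representation}\label{sec:Weil}

\subsection{The Schr\"odinger model}\label{subsec:model}
We equip $V\otimes W$ with the symplectic form $\lan v\otimes u,v'\otimes u'\ran=B(v,v')\lan u,u'\ran$.
The Heisenberg group acts on $\omega$ by operators $h(b)$, $b\in V\otimes W$, such that
\[
h(b)h(b')=\psi(\tfrac{1}{2}\lan b,b'\ran)h(b+b').
\]
Conjugation by $\omega(g,g')$ takes $h(b)$ to $h((g\otimes g')b)$.
All these operators are unitary.

Let $f_{\pm1},\ldots,f_{\pm n}$ be a symplectic basis of $W$, with $\lan f_{i},f_{-i}\ran=1$ for $i>0$.
Then $\omega$ is realized on the Schwartz functions $\varphi$ of $z=(z_{1},\ldots,z_{n})\in V^{n}$ as follows (see \cite[Chapitre 2]{MVW87}).
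\begin{itemize}
\item
For $i>0$, $h(v\otimes f_{i})$ is multiplication by $\psi(B(v,z_{i}))$, and $h(v\otimes f_{-i})$ replaces $z_{i}$ by $z_{i}-v$.
\item
An element $g\in\Or(V)$ acts by $\varphi(z)\mapsto\varphi(g^{-1}z)$.
\item
For a symmetric matrix $(\beta_{ij})$, the canonical lift of the unipotent element $f_{i}\mapsto f_{i}$, $f_{-i}\mapsto f_{-i}+\sum_{j}\beta_{ij}f_{j}$ acts as multiplication by
\begin{equation}\label{eq:unipotent}
\psi\Bigl(\sum_{i}\beta_{ii}Q(z_{i})+\sum_{i<j}\beta_{ij}B(z_{i},z_{j})\Bigr).
\end{equation}
\end{itemize}

We identify $V\otimes W$ with $\Hom(V,W)$ by $(v\otimes u)(v')=B(v,v')u$.
Then $(g,g')$ acts by $b\mapsto g'\circ b\circ g^{-1}$.
We write $gb$ for $(g\otimes1)b$.
The adjoint $b^{\ast}\colon W\to V$ is defined by $B(v,b^{\ast}u)=\lan u,b(v)\ran$, so that $(gb)^{\ast}=g\circ b^{\ast}$.

Let $y$ be a self-dual norm on $W$.
We may choose the symplectic basis so that it splits $y$, and we put $y_{i}:=y(f_{i})=-y(f_{-i})$ for $i>0$.
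A pure tensor $v\otimes u$ is called \textit{small} if $x(v)+y(u)>0$.
Let $A$ be the lattice spanned by the small tensors, and $A^{\perp}$ its annihilator for $\psi(\lan-,-\ran)$.
Using splitting bases, we see that
\begin{align}
b\in A&\iff x(b^{\ast}u)>y(u)\text{ for all }u\neq0,\label{eq:A}\\
b\in A^{\perp}&\iff x^{\#}(b^{\ast}u)\geq y(u)\text{ for all }u
\iff y(b(v))\geq x(v)\text{ for all }v.\label{eq:Aperp}
\end{align}
In particular, $(g-1)A^{\perp}\subset A$ for $g\in J_{0+}$.
Let $U_{0}\subset\omega$ be the space of vectors fixed by $h(v\otimes u)$ for all small $v\otimes u$.

\begin{lem}\label{lem:U0}
The space $U_{0}$ consists of the functions which are supported on $\prod_{i}V^{\#}_{y_{i}}$ and invariant under translation by $\prod_{i}V_{y_{i}+}$.
In particular, every $g\in G_{x}$ has positive trace on $U_{0}$.
\end{lem}

\begin{proof}
These functions are exactly the vectors fixed by the small tensors of the form $v\otimes f_{\pm i}$.
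Let $v\otimes u$ be any small tensor.
Write $u=u_{+}+u_{-}$, where $u_{\pm}$ lies in the span of the $f_{\pm i}$ with $i>0$.
Then
\[
h(v\otimes u)=\psi\bigl(-Q(v)\lan u_{+},u_{-}\ran\bigr)h(v\otimes u_{+})h(v\otimes u_{-}).
\]
The scalar is $1$, since $\val(Q(v)\lan u_{+},u_{-}\ran)\geq2x(v)+2y(u)>0$.
Each of the two other factors is a product of operators attached to small tensors $cv\otimes f_{\pm i}$.
This proves the first assertion.
Consequently, the trace of $g$ is the number of its fixed points on the finite group $\prod_{i}V^{\#}_{y_{i}}/V_{y_{i}+}$.
\end{proof}

For $w\in V\otimes W$, we put
\begin{align*}
U_{w}&:=h(w)U_{0}\\
&\phantom{:}=\{\varphi\in\omega\mid h(b)\varphi=\psi(\lan b,w\ran)\varphi\text{ for all small tensors }b\}.
\end{align*}
This space depends only on $x$, $y$ and the coset $w+A^{\perp}$.
It is stable under $h(b)$ for $b\in A^{\perp}$.
If $b\in A$, then $h(b)$ acts on $U_{0}$ by a scalar, and on $U_{w}$ by $\psi(\lan b,w\ran)$ times that scalar.

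\subsection{Admissible maps}

\begin{defn}\label{defn:adm}
Let $w\colon V\to W$ be a surjective linear map, and let $N(u):=\max\{x(v)\mid w(v)=u\}$ be the quotient norm.
We say that $w$ is \textit{admissible} if
\begin{itemize}
\item
$N^{\#}(u)<N(u)$ for all $u\neq0$, and
\item
$\val Q(v)=2x(v)$ for all $v\in\Ker(w)$.
\end{itemize}
\end{defn}

In the rest of this section, $w$ is admissible, and $y$ is the midpoint of $N$ and $N^{\#}$ in the extended building of $\GL(W)$.
In other words, $y$ is split by any basis which splits $N$ and $N^{\#}$, and takes the average values on it.
Duality is an isometry of the building which exchanges $N$ and $N^{\#}$, so $y$ is self-dual.
We have $N^{\#}<y<N$ on nonzero vectors, and any element of $\Sp(W)$ fixing $N$ fixes $y$.
The definitions also give
\begin{equation}\label{eq:adjoint}
x^{\#}(w^{\ast}u)=N^{\#}(u),\qquad w^{\ast}(W)=\Ker(w)^{\perp}.
\end{equation}

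\begin{lem}\label{lem:perturb}
Every $w_{1}\in w+A^{\perp}$ is admissible and has quotient norm $N$.
\end{lem}

\begin{proof}
Put $b:=w_{1}-w$.
By \eqref{eq:Aperp} and $y<N$, we have $N(b(v))>x(v)$ for $v\neq0$.
By lifting the images of a splitting basis, we can write $b=w\circ E$ with $x(Ev)>x(v)$ for all $v\neq0$.
Then $w_{1}=w\circ(1+E)$, and the automorphism $1+E$ preserves $x$ and acts trivially on $\gr V$.
The condition $\val Q(v)=2x(v)$ depends only on the class of $v$ in $\gr V$, so the lemma follows.
\end{proof}

We put
\[
\Gamma:=\{(g,g')\in G_{x}\times\Sp(W)\mid g'\circ w\circ g^{-1}\in w+A^{\perp}\}.
\]
The quotient norm of $g'\circ w\circ g^{-1}$ is $g'N$.
So, by Lemma \ref{lem:perturb}, every element of $\Gamma$ fixes $N$, $y$ and $A$.
It follows that $\Gamma$ is a compact open subgroup, and that its inverse image $\tilde{\Gamma}$ in $G_{x}\times\Mp(W)$ preserves $U_{w}$.
We let
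\[
K:=\{g\in G_{x}\mid(g,1)\in\Gamma\},
\]
and define $\tilde{K}'\cong\tilde{\Gamma}/K$ to be the image of $\tilde{\Gamma}$ in $\Mp(W)$.

\begin{prop}\label{prop:orthogonal}
If $(g,g')\in G_{x}\times\Mp(W)$ does not belong to $\tilde{\Gamma}$, then $\omega(g,g')U_{w}$ is orthogonal to $U_{w}$.
\end{prop}

\begin{proof}
Put $w':=g'\circ w\circ g^{-1}$.
This is an admissible map with quotient norm $g'N$, self-dual norm $y':=g'y$ and lattice $A':=(1\otimes g')A$.
The space attached to $w'$ is $\omega(g,g')U_{w}$.
Suppose that it is not orthogonal to $U_{w}$.
Comparing eigenvalues, we get $\psi(\lan b,w-w'\ran)=1$ for every pure tensor $b$ which is small for both $y$ and $y'$.
These tensors generate $A\cap A'$, as we see by decomposing $V$ along a splitting basis.
Hence $w-w'\in A^{\perp}+A'^{\perp}$, so the cosets $w+A^{\perp}$ and $w'+A'^{\perp}$ have a common element.
By Lemma \ref{lem:perturb}, its quotient norm equals both $N$ and $g'N$.
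Therefore $y'=y$ and $A'=A$, and we conclude that $w'\in w+A^{\perp}$.
\end{proof}

\subsection{The character of $U_{w}$}
We write $w=\sum_{i=1}^{n}(\eta_{i}\otimes f_{i}+\xi_{i}\otimes f_{-i})$, so that $\xi_{i}=w^{\ast}f_{i}$ and $\eta_{i}=-w^{\ast}f_{-i}$.
Then $U_{w}$ consists of the functions
\begin{equation}\label{eq:Uw}
\varphi(z)=\psi\Bigl(\sum_{i}B(\eta_{i},z_{i})\Bigr)\varphi_{0}(z-\xi)\qquad(\varphi_{0}\in U_{0}).
\end{equation}
We define an open subgroup $J_{w}$ of $K$ and a function $\chi_{w}$ on it by
\[
J_{w}:=\{g\in J_{0+}\mid gw\in w+A\},\qquad
\chi_{w}(g):=\psi\Bigl(\sum_{i}B((g-1)\eta_{i},\xi_{i})\Bigr).
\]

\begin{prop}\label{prop:character}
\begin{enumerate}
\item
Any $g\in J_{w}$ acts on $U_{w}$ by the scalar $\chi_{w}(g)$.
In particular, $\chi_{w}$ is a character which is independent of the basis.
\item
Any $g\in K\smallsetminus J_{w}$ has trace zero on $U_{w}$.
\end{enumerate}
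\end{prop}

\begin{proof}
Let $g\in J_{w}$.
By \eqref{eq:A}, we have $x((g^{\pm1}-1)\xi_{i})>y_{i}$ and $x((g-1)\eta_{i})>-y_{i}$.
Hence $g$ preserves the set $\xi+\prod_{i}V^{\#}_{y_{i}}$.
For $z$ in this set, we have $(g^{-1}-1)z_{i}\in V_{y_{i}+}$ because $g\in J_{0+}$.
Thus the function \eqref{eq:Uw} satisfies
\[
\varphi(g^{-1}z)=\psi\Bigl(\sum_{i}B((g-1)\eta_{i},z_{i})\Bigr)\varphi(z).
\]
Since $B((g-1)\eta_{i},z_{i}-\xi_{i})\in\mfp$, we get (1).

To prove (2), let $g\in K$ have nonzero trace on $U_{w}$.
Take any $b\in A^{\perp}$ with $(g-1)b\in A$.
The operators $\omega(g)$ and $h(b)$ preserve both $U_{0}$ and $U_{w}$.
Their commutator $h(gb)h(-b)$ is a scalar multiple of $h((g-1)b)$.
So it acts on $U_{0}$ by some scalar $c$, and on $U_{w}$ by $c\,\psi(\lan(g-1)b,w\ran)$.
An operator with nonzero trace cannot be conjugate to a multiple of itself by a scalar other than $1$.
Applying this to $U_{0}$ (Lemma \ref{lem:U0}) and to $U_{w}$, we obtain $c=1$ and $\psi(\lan(g-1)b,w\ran)=1$.

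Consequently, $(g^{-1}-1)w$ lies in the annihilator of $A^{\perp}\cap(g-1)^{-1}A$, which is $A+(g^{-1}-1)A^{\perp}$.
This means that $(g-1)w_{1}\in A$ for some $w_{1}\in w+A^{\perp}$.
By Lemma \ref{lem:perturb}, \eqref{eq:A} and \eqref{eq:adjoint}, we have
\[
x((g-1)w_{1}^{\ast}u)>y(u)>N^{\#}(u)=x^{\#}(w_{1}^{\ast}u)\qquad(u\neq0).
\]
If $\dim V$ is even, then $w_{1}^{\ast}$ is onto, and so $g\in J_{0+}$.
If $\dim V$ is odd, the same conclusion follows from Lemma \ref{lem:hyperplane}, applied with $s=0$ to a generator of $\Ker(w_{1})$.
Hence $(g-1)(w-w_{1})\in A$, and therefore $g\in J_{w}$.
\end{proof}

The characters $\chi_{\alpha}$ attached to regular forms are special cases of the $\chi_{w}$.

\begin{lem}\label{lem:regular}
Suppose that $\alpha$ is regular at $x$, with $d_{\alpha}(x)=r=2s$.
Then there is an admissible map $w$ such that $\alpha(v,v')=\lan w(v),w(v')\ran$.
For this map, we have $y=N-s$, $J_{w}=J_{s+}$ and $\chi_{w}=\chi_{\alpha}$.
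\end{lem}

\begin{proof}
We have $\gr(\rad\alpha)\subset\rad\bar{\alpha}$.
Both sides have rank at most $1$ and congruent to $\dim V$ modulo $2$, so they coincide.
Thus $V/\rad\alpha$ is a symplectic space of dimension $2n$.
We identify it with $W$ and let $w$ be the projection.
The form induced by $\bar{\alpha}$ on the graded space of $(W,N)$ is nondegenerate, which means that $N^{\#}=N-r$.
Hence $w$ is admissible and $y=N-s$.

By \eqref{eq:adjoint}, we have $y(u)=x^{\#}(w^{\ast}u)+s$.
So, by \eqref{eq:A}, an element $g\in J_{0+}$ belongs to $J_{w}$ if and only if $x((g-1)z)>x^{\#}(z)+s$ for all nonzero $z\in\Ker(w)^{\perp}$.
This gives $J_{w}=J_{s+}$, where we use Lemma \ref{lem:hyperplane} if $\dim V$ is odd.
Finally, $x^{\#}(\eta_{i})+x^{\#}(\xi_{i})=-r$, so $\chi_{w}(g)$ depends only on $g-1$ modulo endomorphisms of order greater than $r$.
It remains to note that
\[
\sum_{i}B((v\wedge v')\eta_{i},\xi_{i})
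=\sum_{i}\bigl(B(v,\eta_{i})B(v',\xi_{i})-B(v',\eta_{i})B(v,\xi_{i})\bigr)
=\alpha(v,v').\qedhere
\]
\end{proof}

\section{Theta lifting of supercuspidal representations}\label{sec:theta}

\subsection{Irreducibility of the lift}
We use the following two results, both of which hold for every $p$.
\begin{itemize}
\item
The full theta lift of an irreducible supercuspidal representation of $\Or(V)$ is zero or irreducible (Kudla \cite{Kud86}; see also \cite[Chapitre 3]{MVW87} and \cite[Theorem 1.1 (i)]{GT16}).
\item
For an irreducible representation $\sigma$ of $\Or(V)$, the dimensions of the smallest symplectic spaces to which $\sigma$ and $\sigma\otimes\det$ have nonzero lifts add up to $2\dim V$ (\cite[Theorem 1.10]{SZ15}).
\end{itemize}

\begin{lem}\label{lem:irreducible}
Let $C\subset G$ be a compact open subgroup, and suppose that $\sigma=\cInd_{C}^{G}\Sigma$ is irreducible.
Then $\Theta(\sigma)\cong\Hom_{C}(\Sigma,\omega)$, and this representation is zero or irreducible.
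\end{lem}

\begin{proof}
The representation $\sigma$ is supercuspidal, and $\sigma^{\vee}\cong\cInd_{C}^{G}\Sigma^{\vee}$.
Hence $\Theta(\sigma)\cong(\omega\otimes\Sigma^{\vee})_{C}\cong\Hom_{C}(\Sigma,\omega)$.
If $\dim V$ is even, we conclude by the first result above.
If $\dim V$ is odd, then $\Theta(\sigma)$ is the sum of the lifts of the two extensions of $\sigma$ to $\Or(V)=G\times\{\pm1\}$.
Since $2\dim W<2\dim V$, at most one of them is nonzero by the second result.
\end{proof}

\subsection{Inducing data of the lift}
For a representation $\Sigma$ of $G_{x}$, the group $\tilde{\Gamma}$ acts on $\Hom_{K}(\Sigma,U_{w})$ by $T\mapsto\omega(g,g')\circ T\circ\Sigma(g)^{-1}$.
This action factors through $\tilde{K}'$.

\begin{thm}\label{thm:main}
Let $w$ be admissible.
Let $\Sigma$ be a representation of $G_{x}$ which contains the character $\chi_{w}$ of $J_{w}$, and suppose that $\sigma=\cInd_{G_{x}}^{G}\Sigma$ is irreducible.
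Put $\Sigma':=\Hom_{K}(\Sigma,U_{w})$.
\begin{enumerate}
\item
The representation $\Sigma'$ of $\tilde{K}'$ is irreducible, and
\[
\dim\Sigma'=\frac{\dim\Hom_{J_{w}}(\chi_{w},\Sigma)}{[K:J_{w}]}\prod_{i=1}^{n}[V^{\#}_{y_{i}}:V_{y_{i}+}].
\]
\item
We have $\Theta(\sigma)\cong\cInd_{\tilde{K}'}^{\Mp(W)}\Sigma'$.
In particular, $\Theta(\sigma)$ is nonzero, irreducible and supercuspidal.
\end{enumerate}
\end{thm}

\begin{proof}
The dimension of $\Sigma'$ is the inner product of the characters of $K$ on $\Sigma$ and on $U_{w}$.
So the formula in (1) follows from Proposition \ref{prop:character} and Lemma \ref{lem:U0}.
In particular, $\Sigma'\neq0$.

By Proposition \ref{prop:orthogonal}, the inclusion $U_{w}\subset\omega$ extends to an embedding
\[
\cInd_{\tilde{\Gamma}}^{G_{x}\times\Mp(W)}U_{w}\hookrightarrow\omega.
\]
We induce in stages through $G_{x}\times\tilde{K}'$.
The restriction of $\Ind_{\tilde{\Gamma}}^{G_{x}\times\tilde{K}'}U_{w}$ to $G_{x}$ is $\Ind_{K}^{G_{x}}U_{w}$.
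Thus, applying $\Hom_{G_{x}}(\Sigma,-)$ and Frobenius reciprocity, we get an embedding
\[
\cInd_{\tilde{K}'}^{\Mp(W)}\Sigma'\hookrightarrow\Hom_{G_{x}}(\Sigma,\omega).
\]
By Lemma \ref{lem:irreducible}, the target is $\Theta(\sigma)$, and the embedding is an isomorphism of irreducible representations.
Hence $\Sigma'$ is irreducible.
Since $\Theta(\sigma)$ has a nonzero matrix coefficient with compact support, it is supercuspidal.
\end{proof}

\begin{cor}\label{cor:stable}
Theorem \ref{thm:main} applies to an irreducible representation $\sigma$ of $G$ in each of the following cases:
\begin{enumerate}
\item
$\sigma=\cInd_{G_{x}}^{G}\Sigma$, where $\Sigma$ contains $\chi_{\alpha}|_{J_{r}}$ and $\alpha$ is regular at $x$;
\item
$\sigma$ contains $\chi_{\alpha}|_{J_{r}}$, where $\alpha$ is regular and isolated at $x$;
\item
$\dim V$ is odd, and $\sigma$ contains the character of $G_{x,r}/G_{x,r+}$ given by a stable functional, for some $r>0$.
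\end{enumerate}
\end{cor}

\begin{proof}
Case (3) reduces to (2) by Lemma \ref{lem:stable}, and (2) reduces to (1) by Proposition \ref{prop:RY}.
In case (1), the irreducible representation $\Sigma$ is trivial on the normal subgroup $J_{r+}$.
So it contains a character $\chi_{\alpha'}$ of the abelian group $J_{s+}/J_{r+}$ which extends $\chi_{\alpha}|_{J_{r}}$, where $r=2s$.
As $\bar{\alpha}'=\bar{\alpha}$, the form $\alpha'$ is regular.
Lemma \ref{lem:regular} now provides an admissible map $w$ with $\chi_{w}=\chi_{\alpha'}$.
\end{proof}

\subsection{Simple supercuspidal representations of $\Mp_{2n}$}
From now on, we assume that $p=2$.
Let $V$ have a basis $e_{-n},\ldots,e_{n}$ with
\[
Q\Bigl(\sum c_{i}e_{i}\Bigr)=c_{0}^{2}+\sum_{i=1}^{n}c_{i}c_{-i},
\]
and let $x$ be given by $x(e_{i})=\frac{i}{2n}$.
We put $r=2s=\frac{1}{2n}$.
Then $I:=J_{0+}=J_{s+}=J_{r}$ is a pro-$2$ Iwahori subgroup of $G=\SO_{2n+1}(F)$.

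For $a\in k^{\times}$, we define $w\colon V\to W$ by
\[
w(e_{i})=f_{i},\quad w(e_{1-i})=f_{-i}\quad(1\leq i\leq n),\qquad w(e_{-n})=a\varpi^{-1}f_{n}.
\]
Its kernel is spanned by $v_{a}:=e_{-n}-a\varpi^{-1}e_{n}$, and $\val Q(v_{a})=-1=2x(v_{a})$.
Its quotient norm is $y+s$, where $y$ is the self-dual norm with $y_{i}=\frac{2i-1}{4n}$.
So $w$ is admissible.
The form $\alpha=\lan w(-),w(-)\ran$ is regular and satisfies
\[
\alpha(e_{i},e_{1-i})=1\quad(1\leq i\leq n),\qquad\alpha(\varpi e_{-n},e_{1-n})=a.
\]
These $n+1$ pairs of vectors correspond to the simple affine roots.
Thus $\chi_{w}=\chi_{\alpha}$ is an affine generic character of $J_{w}=I$.

Let $g_{a}\in G_{x}$ be the negative of the reflection in $v_{a}$.
It has order $2$, does not lie in $I$, and satisfies $w\circ g_{a}=-w$.
In particular, it fixes $\alpha$.
For $\zeta\in\{\pm1\}$, we extend $\chi_{\alpha}$ to a character $\chi_{a,\zeta}$ of $I\lan g_{a}\ran$ by $g_{a}\mapsto\zeta$.
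The representations
\[
\sigma_{a,\zeta}:=\cInd_{I\lan g_{a}\ran}^{G}\chi_{a,\zeta}\qquad(a\in k^{\times},\ \zeta\in\{\pm1\})
\]
are irreducible and pairwise inequivalent, and they are all the simple supercuspidal representations of $G$ (see \cite[Section 2.2]{AHKO23}).

On the symplectic side, we consider the pro-$2$ Iwahori subgroup
\[
I':=\{g'\in\Sp(W)\mid y((g'-1)u)>y(u)\text{ for all }u\neq0\}
\]
and its inverse image $\tilde{I}'$ in $\Mp(W)$.
Writing $g'f_{i}=\sum_{j}g'_{j,i}f_{j}$, we define a character of $I'$ by
\[
\chi'_{a}(g'):=\psi\bigl(g'_{2,1}+\cdots+g'_{n,n-1}+a\varpi^{-1}g'_{-n,n}\bigr).
\]
The remaining simple affine coordinate $g'_{1,-1}$ does not appear.

Let $\omega_{\psi}$ be the Weil representation of $\Mp(W)$ attached to the line $Fe_{0}$, realized on the Schwartz functions on $F^{n}$ as in Section \ref{subsec:model}.
Let $\tau\subset\omega_{\psi}$ be the space of functions which are supported on $(\frac{1}{2},0,\ldots,0)+(\frac{1}{2}\mfp)^{\oplus n}$ and invariant under $\mfp^{\oplus n}$.
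Since $1\in\frac{1}{2}\mfp$, this support is stable under $t\mapsto-t$.
Modulo $\mfp^{\oplus n}$, this involution has no fixed point, because $2t_{1}$ is a unit.
Hence the even part $\tau^{+1}$ and the odd part $\tau^{-1}$ of $\tau$ both have dimension
\[
\tfrac{1}{2}|\mcO/2\mcO|^{n}=2^{n[F:\Q_{2}]-1}.
\]

\begin{prop}\label{prop:simple}
The spaces $\tau^{\pm1}$ are stable under $\tilde{I}'$.
The element $g_{a}$ preserves $U_{w}$, and its $\zeta$-eigenspace is isomorphic to $\chi'_{a}\otimes\tau^{\zeta}$ as a representation of $\tilde{I}'$.
\end{prop}

\begin{proof}
By \eqref{eq:Aperp}, an element $g'\in\Sp(W)$ satisfies $g'\circ w\in w+A^{\perp}$ if and only if $g'-1$ raises $y$ by at least $s$.
The values of $y$ differ by multiples of $2s$, so this condition means that $g'\in I'$.
Also $g_{a}\in K$, since $2w\in A^{\perp}$.

Let $V'$ be the span of the $e_{i}$ with $i\neq0$.
Then $\omega=\omega'\otimes\omega_{\psi}$, where $\omega'$ is attached to $V'$ and factors through $\Sp(W)$.
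Accordingly, $U_{w}$ is the tensor product of the spaces attached to the restrictions of $w$ to $V'$ and to $Fe_{0}$.
Both factors are stable under $\tilde{I}'$ and $g_{a}$.
In the notation of \eqref{eq:Uw}, we have
\[
\eta_{i}=e_{-i}\ \ (i<n),\quad\eta_{n}=e_{-n}+a\varpi^{-1}e_{n},\quad
\xi_{1}=\tfrac{1}{2}e_{0},\quad\xi_{i}=e_{i-1}\ \ (i>1).
\]
Since $x^{\#}(te_{0})=\val(2t)$ and $0<y_{i}<1$, the second factor is $\tau$.
On $V'$, we have $x=x^{\#}$, and this norm does not take the values $y_{i}$.
So the first factor is a line.
It is spanned by the function $\varphi'$ which equals $\psi(\sum_{i}B(\eta_{i},z_{i}))$ on $\xi'+\prod_{i}V'_{y_{i}+}$ and vanishes elsewhere, where $\xi':=(0,e_{1},\ldots,e_{n-1})$.
Note that $\varphi'(\pm\xi')=1$.
Hence $g_{a}$ fixes $\varphi'$.
On $\tau$, it acts through $t\mapsto-t$, and this action commutes with $\tilde{I}'$.

It remains to compute the character of $I'$ on $\varphi'$.
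We use the Iwahori decomposition of $I'$ with respect to the Siegel parabolic subgroup, and evaluate at one point of the support.
\begin{itemize}
\item
The unipotent elements fixing $f_{1},\ldots,f_{n}$ act trivially by \eqref{eq:unipotent}, since the $\xi'_{i}$ span a totally isotropic subspace.
\item
A Levi element $f_{i}\mapsto\sum_{j>0}c_{ji}f_{j}$ acts by the substitution $z_{i}\mapsto\sum_{j}c_{ji}z_{j}$, because $V'$ is split and $\det(c_{ji})$ is a unit.
Its eigenvalue is
\[
\psi\Bigl(\sum_{i,j}c_{ji}B(\eta_{i},\xi'_{j})\Bigr)=\psi(c_{2,1}+\cdots+c_{n,n-1}).
\]
\item
For an opposite unipotent element $f_{i}\mapsto f_{i}+\sum_{j}\beta_{ij}f_{-j}$ with $\beta_{ij}\in\mfp$, we use the model attached to the symplectic basis $(f_{-i},-f_{i})$.
In this model, the support of our vector contains $-\eta$.
By \eqref{eq:unipotent}, the eigenvalue is $\psi(-\beta_{nn}Q(\eta_{n}))=\psi(-a\varpi^{-1}\beta_{nn})$.
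\end{itemize}
The sign in the last expression is irrelevant, as $\psi(\mcO)=\{\pm1\}$.
Therefore the character is $\chi'_{a}$.
\end{proof}

We can now state our result for simple supercuspidal representations.

\begin{thm}\label{thm:simple}
Let $F$ be a finite extension of $\Q_{2}$.
For $a\in k^{\times}$ and $\zeta\in\{\pm1\}$, the genuine representation
\[
\pi_{a,\zeta}:=\cInd_{\tilde{I}'}^{\Mp(W)}(\chi'_{a}\otimes\tau^{\zeta})
\]
is irreducible and supercuspidal, and $\Theta(\sigma_{a,\zeta})\cong\pi_{a,\zeta}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:irreducible}, $\Theta(\sigma_{a,\zeta})$ is the $\chi_{a,\zeta}$-eigenspace of $I\lan g_{a}\ran$ in $\omega$, and it is zero or irreducible.
By Propositions \ref{prop:character} (1) and \ref{prop:simple}, it contains the nonzero subspace $\chi'_{a}\otimes\tau^{\zeta}$ of $U_{w}$.
We saw above that $\tilde{\Gamma}\cap\Mp(W)=\tilde{I}'$.
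So Proposition \ref{prop:orthogonal} shows that this subspace generates a copy of $\pi_{a,\zeta}$, which must be all of $\Theta(\sigma_{a,\zeta})$.
\end{proof}

Gan--Savin \cite{GS12} define the $L$-parameter of $\Theta(\sigma)$, relative to the chosen Weil representation, to be that of $\sigma$.
The $L$-parameter of $\sigma_{a,\zeta}$ under Arthur's correspondence was determined by Adrian--Henniart--Kaplan--Oi \cite[Theorem 1.1 (1)]{AHKO23}.
They show that it is irreducible and corresponds to an explicit simple supercuspidal representation of $\GL_{2n}(F)$.
Combining this with Theorem \ref{thm:simple}, we obtain:

\begin{cor}\label{cor:parameter}
The $L$-parameter of $\pi_{a,\zeta}$ is that of $\sigma_{a,\zeta}$.
It is an irreducible symplectic representation of the Weil group of $F$ of dimension $2n$ and Swan conductor $1$.
\end{cor}

\end{document}
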